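\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cond}{Condition}

\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\btheta}{{\boldsymbol{\theta}}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
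\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\DeclareMathOperator{\E}{E}

\title{\bf A short pathwise proof for multivariate\\ tapering in estimation and prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Covariance tapering makes likelihood evaluation and kriging feasible for large spatial datasets.
Furrer, Bachoc and Du showed that, on an increasing domain, it changes neither the normalized log-likelihood nor the squared prediction error in the limit.
Their results are uniform in the covariance parameter and allow the taper range to diverge arbitrarily slowly.
We give a short, self-contained proof of both results.
The idea is that conjugating a covariance matrix by a slowly varying weight is, like tapering, a small entrywise perturbation, so that a single Cauchy--Schwarz estimate controls both operations.
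The resulting bounds hold for each realization of the data and do not involve the parameter.
As a consequence, the assumptions of Gaussianity, differentiability in the parameter and compactness of the parameter set can be dropped.

\section{Introduction}

Likelihood inference and kriging for a spatial process both involve the inverse of a covariance matrix, which is out of reach when the dataset is large.
Tapering multiplies the covariance function by a compactly supported function and thus makes this matrix sparse.
Under infill asymptotics it was justified for prediction by \citet{FGN06} and for estimation by \citet{KSN08} and \citet{DZM09}.
Increasing-domain results for univariate estimation were given by \citet{CZW11} and \citet{SR12}.

\citet{FBD16}, henceforth FBD, treat multivariate processes on an increasing domain.
They prove two theorems, one on the one-taper likelihood and one on prediction, in which the main difficulty is a supremum over the covariance parameter $\btheta$.
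For the likelihood, they compute the mean and variance of a Gaussian quadratic form at fixed $\btheta$ and then bound the gradient in $\btheta$.
For prediction, they apply a Sobolev embedding on the parameter set, differentiate both predictors in $\btheta$, and estimate high Gaussian moments of the terms that arise.
Seven lemmas support these arguments.
Related later work also assumes smoothness in $\btheta$ \citep{Bac20,FH21}, and we know of no other proof of the prediction theorem.

Our contributions are the following.
(i) We obtain the likelihood theorem directly from a spectral norm bound, without computing a variance or a gradient.
(ii) We obtain the prediction theorem from a weighted Euclidean bound on the kriging weights.
The Cauchy--Schwarz inequality then separates $\btheta$ from the data, and no estimate is needed for the supremum.
(iii) Since the proofs never compare two values of $\btheta$, both theorems hold for an arbitrary parameter set and any process with bounded second moments.

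The tools have well-known origins.
The sums over separated points in Lemma~\ref{lem:sums} are of the type used by \citet{Bac14} and FBD, and the spectral norm convergence in Lemma~\ref{lem:schur} is Lemma~9 of FBD.
The weighted bound, Lemma~\ref{lem:weights}, is a weak form of the theorem of \citet{Jaf90} that polynomial off-diagonal decay passes to the inverse matrix.
See \citet{GK12} for a quantitative version, \citet{SS09} and \citet{FSS19} for related stability results proved by commutator estimates, and \citet{BBFK20} for decay of inverse covariance matrices in estimation problems.
We prove the weak form directly in a few lines, by the conjugation device of \citet{CT73} with a polynomial weight in place of their exponential one.
None of these results is assumed below.

Section~\ref{sec:notation} fixes the notation, Section~\ref{sec:results} states the theorems, and Section~\ref{sec:out} discusses the argument.
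The appendix contains the complete proofs.

\section{Notation and setting}\label{sec:notation}

For a vector, $|\cdot|$ is the maximum norm and $\|\cdot\|$ the Euclidean norm.
For a matrix, $\rho_1(\cdot)$ is the spectral norm and, in the symmetric case, $\lambda_1(\cdot)\geq\lambda_2(\cdot)\geq\cdots$ are the eigenvalues.
The entrywise product is denoted by $\circ$.
We write $X_n=o_p(1)$ if $|X_n|$ is almost surely bounded by random variables that tend to zero in probability.
This is the usual notion when $X_n$ is measurable, and it also applies to suprema over arbitrary sets.

Fix positive integers $d$ and $p$, and let $\{Z_k(\bs):\bs\in\IR^d,\ k=1,\dots,p\}$ be a random process.
Our only distributional assumption is the following.

\begin{cond}\label{cond:moment}
There is $V<\infty$ such that $\E Z_k(\bs)^2\leq V$ for all $k$ and $\bs$.
\end{cond}

Let $\Theta$ be a nonempty set indexing candidate covariance functions $c_{kl}(\bh;\btheta)$, $k,l=1,\dots,p$.
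Let $t_{kl}(\bh)$ be the taper functions and $\gamma_n>0$ the taper range.
All components of the process are observed at $\bx_1,\dots,\bx_n\in\IR^d$.
For $i=(k-1)n+a$ and $j=(l-1)n+b$, with $1\leq a,b\leq n$, set $\bs_i=\bx_a$ and $z_i=Z_k(\bx_a)$, and define
\begin{align*}
(\bSigma_\btheta)_{ij}&=c_{kl}(\bs_i-\bs_j;\btheta), &
(\bT)_{ij}&=t_{kl}\big((\bs_i-\bs_j)/\gamma_n\big),\\
\bsigma_\btheta(\bx)_i&=c_{1k}(\bx-\bs_i;\btheta), &
\bk_\btheta(\bx)_i&=\bsigma_\btheta(\bx)_i\,t_{1k}\big((\bx-\bs_i)/\gamma_n\big).
\end{align*}
The tapered matrix is $\bK_\btheta=\bSigma_\btheta\circ\bT$.
Sums over $i$ or $j$ run from $1$ to $np$.

The untapered and tapered maximum likelihood estimators $\widehat\btheta_{\rm ML}$ and $\widehat\btheta_{\rm tML}$ minimize, respectively,
\[
L_\btheta=\frac{\log\det\bSigma_\btheta+\bz\T\bSigma_\btheta^{-1}\bz}{np}
\qquad\text{and}\qquad
\bar L_\btheta=\frac{\log\det\bK_\btheta+\bz\T\bK_\btheta^{-1}\bz}{np}.
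\]
The squared errors of the two predictors of $Z_1(\bx)$ are
\[
Q_\btheta(\bx)=\big[\bsigma_\btheta(\bx)\T\bSigma_\btheta^{-1}\bz-Z_1(\bx)\big]^2
\qquad\text{and}\qquad
\bar Q_\btheta(\bx)=\big[\bk_\btheta(\bx)\T\bK_\btheta^{-1}\bz-Z_1(\bx)\big]^2 .
\]

\section{Uniform equivalence of likelihoods and prediction errors}\label{sec:results}

Four further conditions concern the model, the taper and the locations.

\begin{cond}\label{cond:decay}
There are $A<\infty$ and $\alpha>0$ such that $|c_{kl}(\bh;\btheta)|\leq A/(1+|\bh|^{d+\alpha})$ for all $k,l,\bh,\btheta$.
\end{cond}

\begin{cond}\label{cond:taper}
Each $t_{kl}$ is continuous at $\bzero$, with $t_{kl}(\bzero)=1$ and $|t_{kl}|\leq1$. Moreover, $\gamma_n\to\infty$.
\end{cond}

\begin{cond}\label{cond:distance}
There is $\Delta>0$ such that $|\bx_a-\bx_b|\geq\Delta$ for all $n$ and all $a\neq b$.
\end{cond}

\begin{cond}\label{cond:eigen}
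There is $\delta>0$ such that, for all $n$ and $\btheta$, the matrices $\bSigma_\btheta$ and $\bK_\btheta$ are symmetric with all eigenvalues at least $\delta$.
\end{cond}

Conditions~\ref{cond:taper}--\ref{cond:eigen} are Conditions~4--6 of FBD, and Condition~\ref{cond:decay} is their Condition~3 without its requirements on derivatives.
Their process is centered, stationary and Gaussian with covariance in the model, so it satisfies Condition~\ref{cond:moment} with $V=A$.
Hence the next three statements contain Theorem~1, Corollary~2 and Theorem~3 of FBD.

\begin{thm}\label{thm:est}
Under Conditions~\ref{cond:moment}--\ref{cond:eigen}, as $n\to\infty$,
\[
\sup_{\btheta\in\Theta}|L_\btheta-\bar L_\btheta|=o_p(1).
\]
\end{thm}

\begin{cor}\label{cor:est}
In addition, let $\btheta_0\in\Theta\subset\IR^q$, and suppose that for each $\kappa>0$ there is $\eta>0$ with
\[
\inf_{|\btheta-\btheta_0|\geq\kappa}L_\btheta-L_{\btheta_0}\geq\eta+o_p(1).
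\]
Then $\widehat\btheta_{\rm ML}$ and $\widehat\btheta_{\rm tML}$ both converge to $\btheta_0$ in probability.
\end{cor}

\begin{thm}\label{thm:pred}
Under Conditions~\ref{cond:moment}--\ref{cond:eigen}, for any deterministic sequence $(\bx_{{\rm new},n})$ in $\IR^d$, as $n\to\infty$,
\begin{equation}\label{eq:point}
\sup_{\btheta\in\Theta}\big|Q_\btheta(\bx_{{\rm new},n})-\bar Q_\btheta(\bx_{{\rm new},n})\big|=o_p(1).
\end{equation}
Suppose also that the functions $c_{kl}(\cdot\,;\btheta)$ and $t_{kl}$ are Borel and that the process $Z_1$ is jointly measurable.
Then, for any probability densities $f_n$ on measurable sets $\cD_n\subset\IR^d$,
\begin{equation}\label{eq:int}
\sup_{\btheta\in\Theta}\left|\int_{\cD_n}Q_\btheta(\bx)f_n(\bx)\,d\bx-\int_{\cD_n}\bar Q_\btheta(\bx)f_n(\bx)\,d\bx\right|=o_p(1).
\end{equation}
\end{thm}

For \eqref{eq:int}, FBD assume continuous covariance and taper functions.
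In that case $Z_1$ is mean-square continuous and, as usual, we take a jointly measurable version of it.
The pathwise integrals then agree almost surely with the mean-square integrals.

\medskip
\noindent{\bf Remark:}
The proofs also give rates. Put
\begin{equation}\label{eq:eps}
\tau(\bh)=\max_{k,l}\big(1-t_{kl}(\bh)\big)^2,
\qquad
\eps_n=\Big(\gamma_n^{-\alpha/2}+\sup_{|\bh|\leq\gamma_n^{-1/2}}\tau(\bh)\Big)^{1/2}.
\end{equation}
Condition~\ref{cond:taper} gives $\tau\leq4$ and $\eps_n\to0$.
The supremum in Theorem~\ref{thm:est} is bounded by a random variable with mean $O(\eps_n)$, and those in Theorem~\ref{thm:pred} by random variables with mean $O(\eps_n^{\alpha/(d+\alpha)})$.
We do not claim that these rates are sharp.

\section{Discussion and outlook}\label{sec:out}

For the likelihood, the factor $1/(np)$ offsets the size of $\|\bz\|^2$, so a spectral norm bound is enough.
Prediction has no such factor.
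The tapered and untapered kriging weights are within $O(\eps_n)$ in Euclidean norm, but this only bounds the difference of the predictors by a multiple of $\eps_n\|\bz\|$, which need not be small.
FBD overcome this by using smoothness in $\btheta$.
We use instead that the kriging weights are concentrated near the prediction point, for all $\btheta$ at once.
The vector $\bz$ then enters only through a weighted sum of squares whose mean stays bounded.

Because $\Theta$ is arbitrary, the theorems also cover misspecified and infinite-dimensional models, and $\btheta$ may be selected from the data in any way.
The two-taper likelihood and the asymptotic distribution of the estimators are not addressed here.

\section*{Appendix}

Conditions~\ref{cond:moment}--\ref{cond:eigen} are in force throughout.
The letter $C$ denotes finite constants that depend only on $d,p,V,A,\alpha,\Delta,\delta$.
We take $n$ so large that $\eps_n\leq1$ in \eqref{eq:eps}, which implies $\gamma_n\geq1$.
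Set
\[
\beta=d+\alpha,\qquad g(\bh)=(1+|\bh|)^{-\beta},\qquad
\|\bv\|_{\bx,R}^2=\sum_i(R+|\bx-\bs_i|)^\beta v_i^2\quad(R\geq1).
\]
By Conditions~\ref{cond:decay} and~\ref{cond:taper}, the $(i,j)$ entries of $\bSigma_\btheta$ and $\bK_\btheta$ are at most $Cg(\bs_i-\bs_j)$ in absolute value.
Likewise, the $i$th entries of $\bsigma_\btheta(\bx)$ and $\bk_\btheta(\bx)$ are at most $Cg(\bx-\bs_i)$ in absolute value.
Every estimate below holds for all $\btheta$ and $\bx$, and we write $\bSigma,\bK,\bsigma,\bk$ for short.

\subsection*{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
Weyl's inequality states that $|\lambda_i(\bSigma)-\lambda_i(\bK)|\leq\rho_1(\bSigma-\bK)$ for each $i$.
The logarithm is $\delta^{-1}$-Lipschitz on $[\delta,\infty)$, and $\bSigma^{-1}-\bK^{-1}=\bSigma^{-1}(\bK-\bSigma)\bK^{-1}$.
Therefore, by Lemma~\ref{lem:schur},
\[
|L_\btheta-\bar L_\btheta|
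\leq\rho_1(\bSigma-\bK)\Big(\frac1\delta+\frac{\|\bz\|^2}{\delta^2np}\Big)
\leq C\eps_n\Big(1+\frac{\|\bz\|^2}{np}\Big).
\]
The right side does not depend on $\btheta$ and has mean at most $C\eps_n\to0$.
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:est}]
Either estimator $\widehat\btheta$ satisfies $L_{\widehat\btheta}-L_{\btheta_0}\leq2\sup_\btheta|L_\btheta-\bar L_\btheta|=o_p(1)$.
On the event $|\widehat\btheta-\btheta_0|\geq\kappa$ the left side is at least $\eta+o_p(1)$, so the probability of this event tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pred}]
Let $\bw=\bSigma^{-1}\bsigma$ and $\bar\bw=\bK^{-1}\bk$ be the kriging weights, and let $\bu=\bw-\bar\bw$.
Lemma~\ref{lem:weights} gives $\|\bw\|_{\bx,1}+\|\bar\bw\|_{\bx,1}\leq C$, and in particular $\|\bw\|\leq C$.
Since $\bK\bu=(\bK-\bSigma)\bw+\bsigma-\bk$, Lemma~\ref{lem:schur} gives $\|\bu\|\leq C\eps_n$.
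With $r=\eps_n^{-2/\beta}\geq1$, these bounds combine into
\[
\|\bu\|_{\bx,r}^2\leq2^\beta\big(r^\beta\|\bu\|^2+\|\bu\|_{\bx,1}^2\big)\leq C.
\]
For $R\geq1$, put $S_R(\bx)=\sum_i(R+|\bx-\bs_i|)^{-\beta}z_i^2$.
The Cauchy--Schwarz inequality gives $|\bv\T\bz|\leq\|\bv\|_{\bx,R}\sqrt{S_R(\bx)}$ for every vector $\bv$.
Applying it to $\bu$ with $R=r$ and to $\bw+\bar\bw$ with $R=1$, we get
\begin{align*}
|Q_\btheta(\bx)-\bar Q_\btheta(\bx)|
&=|\bu\T\bz|\,\big|(\bw+\bar\bw)\T\bz-2Z_1(\bx)\big|\\
&\leq C\sqrt{S_r(\bx)}\,\Big(\sqrt{S_1(\bx)}+|Z_1(\bx)|\Big)=:Y_n(\bx).
\end{align*}
The variable $Y_n(\bx)$ does not depend on $\btheta$.
By Condition~\ref{cond:moment} and \eqref{eq:pack}, $\E S_R(\bx)\leq CR^{-\alpha}$.
Hence, by Cauchy--Schwarz again,
\[
\sup_{\bx}\E Y_n(\bx)\leq Cr^{-\alpha/2}=C\eps_n^{\alpha/\beta}\to0,
\]
and Markov's inequality yields \eqref{eq:point}.

For \eqref{eq:int}, note that $Q_\btheta(\bx)$ and $\bar Q_\btheta(\bx)$ are at most $C(\|\bz\|^2+Z_1(\bx)^2)$.
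Thus, almost surely, the integrals are finite for all $\btheta$.
The supremum in \eqref{eq:int} is at most $\int_{\cD_n}Y_n(\bx)f_n(\bx)\,d\bx$, whose mean is at most $C\eps_n^{\alpha/\beta}$ by Tonelli's theorem.
\end{proof}

\subsection*{Technical results}

\begin{lem}\label{lem:sums}
For all $\by\in\IR^d$, $R\geq1$ and bounded $f:\IR^d\to[0,\infty)$,
\begin{align}
\sum_j(R+|\by-\bs_j|)^{-\beta}&\leq CR^{-\alpha},\label{eq:pack}\\
\sum_jg(\by-\bs_j)\,f\Big(\frac{\by-\bs_j}{R}\Big)&\leq C\Big(\sup_{|\bh|\leq R^{-1/2}}f(\bh)+R^{-\alpha/2}\sup f\Big).\label{eq:split}
\end{align}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:sums}]
The open cubes of side $\Delta$ centered at $\bx_1,\dots,\bx_n$ are disjoint.
For $\bh$ in the $a$th cube, $R+|\by-\bh|\leq(1+\Delta)(R+|\by-\bx_a|)$.
So the sum in \eqref{eq:pack} is at most
\[
p\,\Delta^{-d}(1+\Delta)^\beta\int_{\IR^d}(R+|\by-\bh|)^{-\beta}\,d\bh=CR^{-\alpha}.
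\]
In \eqref{eq:split}, the terms with $|\by-\bs_j|\leq\sqrt R$ give the first part of the bound, by \eqref{eq:pack} with $1$ in place of $R$.
The other terms satisfy $g(\by-\bs_j)\leq2^\beta(\sqrt R+|\by-\bs_j|)^{-\beta}$ and give the second part, by \eqref{eq:pack} with $\sqrt R$ in place of $R$.
\end{proof}

\begin{lem}\label{lem:schur}
For $\bM\in\{\bSigma,\bK\}$ and any real $np\times np$ matrix $\bH=(h_{ij})$,
\begin{equation}\label{eq:schur}
\rho_1(\bM\circ\bH)^2\leq C\max_i\sum_jg(\bs_i-\bs_j)\,h_{ij}^2 .
\end{equation}
Moreover, $\rho_1(\bSigma-\bK)\leq C\eps_n$ and $\|\bsigma-\bk\|\leq C\eps_n$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:schur}]
As in the classical Schur test, Cauchy--Schwarz gives
\[
\|(\bM\circ\bH)\bv\|^2\leq\sum_i\Big(\sum_j|m_{ij}|h_{ij}^2\Big)\Big(\sum_j|m_{ij}|v_j^2\Big).
\]
Since $|m_{ij}|\leq Cg(\bs_i-\bs_j)$ and $\sum_ig(\bs_i-\bs_j)\leq C$ by \eqref{eq:pack}, this proves \eqref{eq:schur}.

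Next, \eqref{eq:split} with $f=\tau$ and $R=\gamma_n$ shows that, for every $\by$,
\[
\sum_jg(\by-\bs_j)\,\tau\big((\by-\bs_j)/\gamma_n\big)\leq C\eps_n^2 .
\]
Taking $\by=\bs_i$ and using \eqref{eq:schur} with $\bM=\bSigma$ and $h_{ij}=1-(\bT)_{ij}$ bounds $\rho_1(\bSigma-\bK)$.
Taking $\by=\bx$ and using $g^2\leq g$ bounds $\|\bsigma-\bk\|$.
\end{proof}

The last lemma applies \eqref{eq:schur} a second time, with a ratio of weights in the role of the taper.

\begin{lem}\label{lem:weights}
For $(\bM,\bb)=(\bSigma,\bsigma)$ or $(\bK,\bk)$, we have $\|\bM^{-1}\bb\|_{\bx,1}\leq C$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
For $R\geq1$, let $\omega_i=R+|\bx-\bs_i|$ and $\bD=\operatorname{diag}(\omega_i^{\beta/2})$. Then
\[
\bD\bM\bD^{-1}=\bM+\bM\circ\bH,\qquad\text{where}\quad h_{ij}=(\omega_i/\omega_j)^{\beta/2}-1 .
\]
Put $\xi=|\bs_i-\bs_j|/\omega_j$, so that $|\omega_i/\omega_j-1|\leq\xi$ by the triangle inequality.
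We have $h_{ij}^2\leq|(\omega_i/\omega_j)^\beta-1|$.
This is at most $C\xi$ if $\xi\leq1$, by the mean value theorem, and at most $(2\xi)^\beta$ if $\xi>1$.
Because $\xi\leq|\bs_i-\bs_j|/R$ and $g(\bs_i-\bs_j)\,\xi^\beta\leq\omega_j^{-\beta}$, in both cases
\[
g(\bs_i-\bs_j)\,h_{ij}^2\leq C\,g(\bs_i-\bs_j)\min\Big(1,\frac{|\bs_i-\bs_j|}{R}\Big)+C\omega_j^{-\beta}.
\]
Sum over $j$, using \eqref{eq:split} with $f(\bh)=\min(1,|\bh|)$ for the first term and \eqref{eq:pack} for the second.
By \eqref{eq:schur},
\[
\rho_1(\bM\circ\bH)^2\leq C\big(R^{-1/2}+R^{-\alpha/2}\big).
\]
We can therefore fix $R$, independently of $n$, $\btheta$ and $\bx$, so that $\rho_1(\bM\circ\bH)\leq\delta/2$.
For $\bv=\bM^{-1}\bb$, Condition~\ref{cond:eigen} then gives
\[
\|\bD\bb\|=\|(\bM+\bM\circ\bH)\bD\bv\|\geq\frac\delta2\|\bD\bv\|\geq\frac\delta2\|\bv\|_{\bx,1}.
\]
Finally, $\omega_i^\beta\leq R^\beta/g(\bx-\bs_i)$ and $b_i^2\leq Cg(\bx-\bs_i)^2$, so $\|\bD\bb\|^2\leq CR^\beta\sum_ig(\bx-\bs_i)\leq C$ by \eqref{eq:pack}.
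\end{proof}

\end{document}
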